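\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\mres}{\mathbin{\llcorner}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Cy}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Hv}{\mathbf{H}}
\newcommand{\Ha}{\mathscr{H}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ent}{Ent}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Brakke's local regularity theorem\\ from the mean value inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
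\maketitle

\begin{abstract}
Lahiri proved that an integral Brakke flow which starts in a thin slab, with less area than two discs, is a smooth graph from shortly after the initial time up to a final time at which it is non-empty. We give a short proof of this theorem, in all dimensions and codimensions, that assumes no $\varepsilon$-regularity theorem. The main observation is that, when Gaussian density ratios are close to one, the mean value inequality is almost an equality for affine functions. Improvement of flatness then follows by Taylor expanding an explicit heat kernel integral. Smoothness follows by comparison with one linear Dirichlet problem.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Overview.}
Embeddings $F_t$ of an $n$-manifold into $\R^{n+k}$ move by mean curvature if
\begin{equation}\label{mcf}
(\partial_tF_t)^{\perp}=\Hv,
\end{equation}
where $\Hv$ is the mean curvature vector of the image. Brakke \cite{brakke} replaced this equation by an inequality for measures. According to his local regularity theorem, a weak solution which is flat and has only one sheet is a classical solution. Complete proofs were given by Kasai and Tonegawa \cite{kt} for $\mathcal C^{1,\alpha}$ regularity and by Tonegawa \cite{tonegawa} for second derivatives. For smooth flows and their limits there is a short argument of White \cite{white}, based on Huisken's monotonicity formula \cite{huisken}.

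Brakke's theorem leaves out an interval before the final time. Lahiri \cite{lahiri} closed this gap by iterating Brakke's theorem, together with curvature estimates and a constancy theorem for Lipschitz graphs. Stuvard and Tonegawa \cite{st} obtained end-time regularity, also with a forcing term, by refining the energy estimates, Lipschitz approximation and blow-up of \cite{kt}. Gasparetto \cite{gasparetto} adapted the viscosity method of Savin \cite{savin} to Brakke flows.

The shortest earlier proof we know, and the one closest to ours, is due to De~Philippis, Gasparetto and Schulze \cite{dgs}. They derive a Harnack inequality from the weighted monotonicity formula and use it to extract a limit from a sequence of increasingly flat flows. They identify this limit by a viscosity argument and obtain improvement of flatness by contradiction. The result is a $\mathcal C^{1,\alpha}$ graph. Since a Brakke flow satisfies only an inequality, passing from there to a smooth solution is a separate problem, treated in \cite{tonegawa}, by Mori, Tomimatsu and Tonegawa \cite{mtt} and by Motegi \cite{motegi}.

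\paragraph{Results of the present article.}
We give a new proof of the main theorem of \cite{lahiri}. The notation is explained in Section~\ref{sec:prelim}. Brakke flows are integral, and all constants may depend on $n$ and $k$.

\begin{thm}[{\cite[Thm.\ 1.1]{lahiri}}]\label{main}
There is an $\alpha_0\in(0,1)$, and for each $\lambda\in(0,1)$ there is a $\gamma_0\in(0,1)$, with the following property.

Let $\gamma\in[0,\gamma_0]$, $\rho>0$, $a\in\R^{n+k}$ and $\gamma^{\alpha_0}\rho^2<t_2-t_1\le\alpha_0\rho^2$. Let $(\mu_t)_{t\in[t_1,t_2]}$ be a Brakke flow in $\B(a,2\rho)$. Assume $a\in\spt\mu_{t_2}$ and
\begin{gather}
|\tilde x-\tilde a|\le\gamma\rho\quad\text{for all }x\in\spt\mu_{t_1}\cap\B(a,2\rho),\label{slab}\\
\mu_{t_1}(\B(a,\rho))\le(2-\lambda)\omega_n\rho^n.\label{mass}
\end{gather}

Then, with $I:=(t_1+\gamma^{\alpha_0}\rho^2,t_2)$, there is a smooth $u:I\times\B^n(\hat a,\gamma_0\rho)\to\R^k$ such that for every $t\in I$
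\[
\mu_t\mres\Cy(a,\gamma_0\rho,\rho)=\Ha^n\mres\graph u(t,\cdot),
\qquad
\sup|Du(t,\cdot)|\le\alpha_0^{-1}\rho^{-2}(t-t_1).
\]
The maps $F_t(\hat x)=(\hat x,u(t,\hat x))$ solve \eqref{mcf}.
\end{thm}

Apart from basic facts on rectifiable measures and the extension of H\"older functions, we quote three classical results: perpendicularity of the mean curvature, Allard's compactness theorem for integral varifolds, and linear parabolic Schauder theory. Allard's theorem is used once, on a single time slice, to get from $2-\lambda$ to density close to one. We need no Lipschitz approximation, Harnack inequality, viscosity solutions, curvature estimates or compactness of flows. Unlike \cite{kt}, \cite{st} and \cite{dgs}, we do not consider forcing terms.

\paragraph{Organisation and sketch of the proof.}
Section~\ref{sec:prelim} fixes notation and states the quoted results. Section~\ref{sec:mean} proves the mean value inequality in the form we need and deduces a height bound.

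The main step is in Section~\ref{sec:flat}. Let $K_\sigma$ be the $n$-dimensional heat kernel, and suppose that the Gaussian integrals of $\mu_s$ are at most $1+\varepsilon$. Let $\ell$ be an affine function with $|\ell|\le\delta$ on the flow. We apply the mean value inequality to $\delta+\ell$ and to $\delta-\ell$. Up to a localisation error this gives
\begin{equation}\label{idea}
\Big|\ell(y)-\int\ell(x)K_{t-s}(x-y)\dd\mu_s(x)\Big|\le\varepsilon\delta
\qquad\text{for }t>s,\ y\in\spt\mu_t.
\end{equation}
The integral is a smooth function of $(t,y)$, however irregular $\mu_s$ may be. Subtracting its linear Taylor polynomial from $\ell$ gives a much smaller affine function on a smaller scale. The estimate only looks backwards in time, so the final time needs no special treatment. Testing the weighted monotonicity formula with two opposite functions of the height is an idea of \cite{dgs}, where it yields decay of oscillation. What is new here, to our knowledge, is that it yields \eqref{idea}, and hence improvement of flatness directly.

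In Section~\ref{sec:entropy} we derive the bound on Gaussian integrals from \eqref{slab} and \eqref{mass}.

Section~\ref{sec:smooth} proves smoothness. Once the tangent planes are H\"older continuous, we regard the graphical flow equation as a linear equation with given coefficients. We solve it, and the maximum principle forces the flow onto the graph of the solution. This resembles the way blow-up limits are identified in \cite{dgs}, but here it is applied to the flow itself. Section~\ref{sec:proof} combines these steps.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Our reference for rectifiable measures is \cite{simon}.
\begin{itemize}
\item We fix $n,k\ge1$ and put $p:=n+3$. Unless stated otherwise, $C$ depends only on $n$ and $k$. It may change from line to line.
\item We write $x=(\hat x,\tilde x)\in\R^n\times\R^k$. Open balls in $\R^m$ are denoted by $\B^m(x,r)$, and $\B:=\B^{n+k}$. We put $\Cy(x,r,h):=\B^n(\hat x,r)\times\B^k(\tilde x,h)$. The volume of $\B^n(0,1)$ is $\omega_n$.
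\item For $X=(t,x)$ and $X_0=(t_0,x_0)$ we put
\begin{gather*}
d(X,X_0):=\max\{|x-x_0|,|t-t_0|^{1/2}\},\\
\Q(X_0,r):=\{X:\ t\le t_0,\ d(X,X_0)\le r\}.
\end{gather*}
\item The symbol $D$ denotes spatial derivatives. An $n$-dimensional subspace $T$ is identified with the orthogonal projection onto it. We write $\tr_TA:=\tr(TA)$ and $\dv_TY:=\tr_TDY$.
\item For $\sigma>0$ and $x$ in $\R^{n+k}$ or $\R^n$ we put $K_\sigma(x):=(4\pi\sigma)^{-n/2}e^{-|x|^2/(4\sigma)}$. The entropy \cite{cm} of a measure $\mu$ on $\R^{n+k}$ is
\[
\Ent(\mu):=\sup_{\sigma>0,\ y\in\R^{n+k}}\int K_\sigma(x-y)\dd\mu(x).
\]
\end{itemize}

A Radon measure $\mu$ has the approximate tangent plane $T$ with multiplicity $\theta>0$ at $y$ if its blow-ups $A\mapsto r^{-n}\mu(y+rA)$ converge to $\theta\Ha^n\mres T$ as $r\searrow0$. Testing with truncations of $K_1$ then shows
\begin{equation}\label{density}
\theta f(y)\le\liminf_{\sigma\searrow0}\int_Vf(x)K_\sigma(x-y)\dd\mu(x)
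\end{equation}
for every continuous $f\ge0$ on an open set $V\ni y$. The measure $\mu$ is integer rectifiable if it has an approximate tangent plane with integer multiplicity $\mu$-almost everywhere. It has generalised mean curvature $\Hv\in L^1_{\rm loc}(\mu)$ in an open set $U$ if
\begin{equation}\label{firstvar}
\int(\dv_TY+\Hv\cdot Y)\dd\mu=0
\end{equation}
for all $Y\in\mathcal C^1_{\rm c}(U,\R^{n+k})$. By cutting off, it is enough that $\spt Y\cap\spt\mu$ be compact in $U$.

\paragraph{Brakke flow.}
The following lists all the properties of Brakke flows that we use. They hold under the definition in \cite[Sect.\ 2]{lahiri}, in view of Theorem~\ref{perp}.

\begin{defn}
A family $(\mu_t)_{t\in[t_1,t_2]}$ of Radon measures is a \emph{Brakke flow} in an open set $U\subset\R^{n+k}$ if the following two conditions hold. First, almost every $t\in(t_1,t_2)$ is \emph{good}, meaning that $\mu_t$ is integer rectifiable in $U$ with generalised mean curvature $\Hv\in L^2_{\rm loc}(\mu_t)$ there. Second,
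\begin{equation}\label{brakke}
\mu_{s_2}(\phi(s_2,\cdot))-\mu_{s_1}(\phi(s_1,\cdot))
\le\int_{s_1}^{s_2}\!\!\int\big(\partial_t\phi+D\phi\cdot\Hv-\phi|\Hv|^2\big)\dd\mu_t\dd t
\end{equation}
whenever $t_1\le s_1<s_2\le t_2$ and $0\le\phi\in\mathcal C^1_{\rm c}([s_1,s_2]\times U)$.
\end{defn}

The \emph{track} $\Sigma$ is the closure in $[t_1,t_2]\times U$ of $\{(t,x):x\in\spt\mu_t\cap U\}$. Let $G\subset\Sigma$ consist of those $(t,x)$ for which $t$ is good and $\mu_t$ has at $x$ an approximate tangent plane $T(t,x)$ with integer multiplicity $\theta(t,x)\ge1$. At points of $G$ we put
\[
Lg:=\partial_tg-\tr_TD^2g.
\]

\paragraph{Quoted results.}

\begin{thm}[Perpendicularity {\cite[Thm.\ 5.8]{brakke}}]\label{perp}
If $\mu$ is integer rectifiable with generalised mean curvature $\Hv$, then $\Hv\perp T$ holds $\mu$-almost everywhere.
\end{thm}

\begin{thm}[Compactness {\cite[Thm.\ 6.4]{allard}}]\label{compact}
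Let $\nu_j$ be integer rectifiable measures on an open set, with generalised mean curvatures $\Hv_j$, and suppose $\sup_j\int(1+|\Hv_j|^2)\dd\nu_j<\infty$. Then a subsequence converges, as Radon measures, to an integer rectifiable measure.
\end{thm}

\begin{thm}[Linear theory {\cite[Ch.\ 3, \S\S4--5]{friedman}}]\label{schauder}
Let $\Omega\subset\R^n$ be an open ball. On $[s_1,s_2]\times\overline\Omega$ let $(a^{ij})$ be symmetric, positive definite and H\"older continuous, and let $u_0$ be continuous.

Then there is a continuous function $u$ on this set, equal to $u_0$ where $t=s_1$ or $\hat x\in\partial\Omega$, such that in $(s_1,s_2)\times\Omega$ the derivatives $\partial_tu$, $Du$, $D^2u$ are locally H\"older continuous and $\partial_tu=a^{ij}D_iD_ju$. If the spatial derivatives of $a^{ij}$ up to order $m$ are locally H\"older continuous there, so are those of $u$ up to order $m+2$.
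\end{thm}

\section{Mean value inequality}\label{sec:mean}

The first three statements of this section are standard. They go back to Brakke \cite{brakke}, Huisken \cite{huisken}, Ecker and Huisken \cite{eh}, Ilmanen \cite{ilmanen} and Ecker \cite[Ch.\ 4]{ecker}. We include the proofs because we need a version without cut-off errors. Throughout, $(\mu_t)_{t\in[t_1,t_2]}$ is a Brakke flow in $U$.

\begin{defn}
Let $V\subset\subset U$ be open and $[s_1,s_2]\subset[t_1,t_2]$. A continuous function $g$ on $[s_1,s_2]\times\overline V$ is a \emph{subsolution} on $[s_1,s_2]\times V$ if $\partial_tg$, $Dg$, $D^2g$ exist and are continuous on $[s_1,s_2]\times V$, and
\[
Lg\le0\ \text{ on }G\cap([s_1,s_2]\times V),\qquad
g\le0\ \text{ on }\Sigma\cap([s_1,s_2]\times\partial V).
\]
\end{defn}

\begin{lem}[Monotonicity]\label{mono}
Let $g$ be a subsolution on $[s_1,s_2]\times V$. Then for all $\sigma>0$ and $y\in\R^{n+k}$
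\[
\int_Vg_+(s_2,x)K_\sigma(x-y)\dd\mu_{s_2}(x)\le\int_Vg_+(s_1,x)K_{\sigma+s_2-s_1}(x-y)\dd\mu_{s_1}(x).
\]
\end{lem}

\begin{proof}
Let $\chi:\R\to[0,\infty)$ be smooth, convex and zero on $(-\infty,\delta]$ for some $\delta>0$. The set $\Sigma\cap\{g\ge\delta\}$ is a compact subset of $[s_1,s_2]\times V$. Choose $\zeta\in\mathcal C^\infty_{\rm c}(V,[0,1])$ equal to $1$ near its projection to $V$. Then $f:=\zeta\chi(g)$ agrees with $\chi(g)$ near $\Sigma$, so on $G$
\[
Lf=\chi'(g)Lg-\chi''(g)|TDg|^2\le0.
\]
The function $\Phi(t,x):=K_{\sigma+s_2-t}(x-y)$ satisfies $\partial_t\Phi+\tr_TD^2\Phi=-|T^\perp D\Phi|^2/\Phi$ for every $n$-plane $T$. Use \eqref{brakke} with $\phi=f\Phi$, and at each good time add \eqref{firstvar} with $Y=fD\Phi-\Phi Df$. Since $\Hv\perp T$, the inner integral in \eqref{brakke} becomes
\[
\int\Big(\Phi\,Lf-f\Phi\,\big|\Hv-T^\perp D\Phi/\Phi\big|^2\Big)\dd\mu_t\le0.
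\]
This proves the claim with $\chi(g)$ in place of $g_+$. Now let $\chi$ converge uniformly to the positive part.
\end{proof}

\begin{cor}[Sphere comparison]\label{sphere}
Let $(t_0,y)\in\Sigma$ and $s\in[t_1,t_0)$. Suppose $\B(y,r)\subset\subset U$ and $2n(t_0-s)<r^2$. Then $\mu_s(\B(y,r))>0$.

In particular, every $(t_0,y)\in\Sigma$ with $t_0>t_1$ is a limit of points of $G$ at earlier times.
\end{cor}

\begin{proof}
The function $g=r^2-|x-y|^2-2n(t-s)$ is a subsolution on $[s,t_2]\times\B(y,r)$. If $\mu_s(\B(y,r))=0$, Lemma~\ref{mono} gives $g\le0$ on $\spt\mu_t$ for all $t\in[s,t_2]$. This is impossible because $g>0$ near $(t_0,y)$. For the last claim take $r$ small and $s$ good.
\end{proof}

\begin{lem}[Mean value inequality]\label{mean}
Let $g$ be a subsolution on $[s_1,s_2]\times V$. Then for all $(t,y)\in\Sigma\cap((s_1,s_2]\times V)$
\[
g(t,y)\le\int_Vg_+(s_1,x)K_{t-s_1}(x-y)\dd\mu_{s_1}(x).
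\]
\end{lem}

\begin{proof}
If $(t,y)\in G$, apply Lemma~\ref{mono} on $[s_1,t]$, let $\sigma\searrow0$ and use \eqref{density}. Both sides are continuous in $(t,y)$, so Corollary~\ref{sphere} gives the general case.
\end{proof}

We shall turn affine functions into subsolutions by subtracting a multiple of the barrier
\[
b(t,x):=q(t,x)^p,\qquad q(t,x):=|x|^2+(2n+4p)t,\qquad t\ge0.
\]
For every $n$-plane $T$ we have $Lq=4p$ and $|TDq|^2\le4q$. Hence
\begin{equation}\label{barrier}
Lb=4p^2q^{p-1}-p(p-1)q^{p-2}|TDq|^2\ge0.
\end{equation}
The first application is a height bound of the kind proved by induction on $p$ in \cite[Sect.\ 4]{lahiri}.

\begin{lem}[Height bound]\label{height}
Let $U=\B(0,2)$ and $t_1=0$, and suppose $|\tilde x|\le\gamma$ on $\spt\mu_0\cap U$. Then $|\tilde y|\le\gamma+Ct^p$ for all $(t,y)\in\Sigma$ with $t>0$ and $|y|\le3/2$.
\end{lem}

\begin{proof}
For a unit vector $v\in\R^k$ put $g(t,x):=v\cdot\tilde x-\gamma-2\cdot16^p\,b(t,x-y)$. By \eqref{barrier} this is a subsolution on $[0,t_2]\times\B(y,1/4)$. It is non-positive on $\spt\mu_0$ at time $0$. Lemma~\ref{mean} gives $g(t,y)\le0$.
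\end{proof}

\section{Improved flatness}\label{sec:flat}

Again let $(\mu_t)_{t\in[t_1,t_2]}$ be a Brakke flow in $U$. We call $\Q(X_0,r)$ \emph{$\varepsilon$-admissible} if it lies in $[t_1,t_2]\times U$ and
\[
\Ent(\mu_t\mres\B(x_0,r))\le1+\varepsilon\qquad\text{for all }t\in[t_0-r^2,t_0].
\]
Every smaller cylinder contained in an $\varepsilon$-admissible one is $\varepsilon$-admissible. The next lemma is linear in $\ell$ and does not require $\delta$ to be small.

\begin{lem}\label{decay}
There are $\varepsilon_0,\vartheta\in(0,1)$ and $C$ with the following property.

Let $\Q(X_0,r)$ be $\varepsilon_0$-admissible. Let $\ell:\R^{n+k}\to\R$ be affine with $|\ell|\le\delta$ on $\Sigma\cap\Q(X_0,r)$.

Then there is an affine function $\ell'$ with
\[
|D\ell'-D\ell|\le C\delta/r,\qquad|\ell'|\le\vartheta^{3/2}\delta\ \text{ on }\Sigma\cap\Q(X_0,\vartheta r).
\]
\end{lem}

\begin{proof}
Let $R\ge2$ be a constant to be chosen, and put $\varepsilon_0:=R^{-2p}$ and $\vartheta:=R^{-p-1}$. After parabolic scaling we may assume $X_0=0$ and $r=R$. In this proof $C$ is independent of $R$. For $(t,y)\in\Q(0,1/2)$ define
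\[
h(t,y):=\int_{\B(0,R)}\ell(x)K_{t+1}(x-y)\dd\mu_{-1}(x).
\]
For $\sigma\in[3/4,1]$ we have $|DK_\sigma|+|D^2K_\sigma|+|\partial_\sigma K_\sigma|\le CK_2$. So the entropy bound gives
\begin{equation}\label{hsmooth}
|Dh|+|D^2h|+|\partial_th|\le C\delta\qquad\text{on }\Q(0,1/2).
\end{equation}

By \eqref{barrier}, both functions
\[
g^\pm(t,x):=\delta\pm\ell(x)-2\delta R^{-2p}\,b(t+1,x)
\]
are subsolutions on $[-1,0]\times\B(0,R)$. On $\spt\mu_{-1}\cap\B(0,R)$ their positive parts are at most $\delta\pm\ell$, because $\delta\pm\ell\ge0$ there. For $(t,y)\in\Sigma\cap\Q(0,1/2)$, Lemma~\ref{mean} and the entropy bound therefore yield
\[
\delta\pm\ell(y)-C\delta R^{-2p}\le(1+\varepsilon_0)\delta\pm h(t,y).
\]
The two signs together say that
\begin{equation}\label{represent}
|\ell(y)-h(t,y)|\le C\delta R^{-2p}.
\end{equation}

Put $\ell'(y):=\ell(y)-h(0,0)-Dh(0,0)\cdot y$. By \eqref{hsmooth}, \eqref{represent} and Taylor's theorem,
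\[
|\ell'|\le C\delta R^{-2p}\qquad\text{on }\Sigma\cap\Q(0,R^{-p}).
\]
Here $R^{-p}=\vartheta r$. As $p>3$, we can fix $R$ so that $CR^{-2p}\le R^{-3(p+1)/2}=\vartheta^{3/2}$. Finally $|D\ell'-D\ell|\le C\delta=CR\,\delta/r$.
\end{proof}

From now on $\varepsilon_0$ is fixed, and admissible means $\varepsilon_0$-admissible. Iterating the lemma produces a normal vector.

\begin{prop}\label{normal}
Let $X_0\in G$ and let $\Q(X_0,r)$ be admissible. Let $\ell$ be affine with $|\ell|\le\delta$ on $\Sigma\cap\Q(X_0,r)$.

Then there is a vector $\xi\perp T(X_0)$ with $|\xi-D\ell|\le C\delta/r$ and
\[
|\xi\cdot(x-x_0)|\le C\delta\,\big(d(X,X_0)/r\big)^{3/2}\qquad\text{for all }X=(t,x)\in\Sigma\cap\Q(X_0,r).
\]
\end{prop}

\begin{proof}
Lemma~\ref{decay} gives affine functions $\ell_0=\ell,\ell_1,\ell_2,\dots$ with
\[
|\ell_m|\le\vartheta^{3m/2}\delta\ \text{ on }\Sigma\cap\Q(X_0,\vartheta^mr),\qquad|D\ell_{m+1}-D\ell_m|\le C\vartheta^{m/2}\delta/r.
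\]
So $\xi:=\lim D\ell_m$ exists and $|\xi-D\ell_m|\le C\vartheta^{m/2}\delta/r$. If $\vartheta^{m+1}r<d(X,X_0)\le\vartheta^mr$, then
\[
|\xi\cdot(x-x_0)|\le|\ell_m(x)-\ell_m(x_0)|+|\xi-D\ell_m|\,|x-x_0|\le C\vartheta^{3m/2}\delta.
\]
This is the required estimate. At time $t_0$ it shows that the limit of the blow-ups of $\mu_{t_0}$ at $x_0$ is supported in $\xi^\perp$. Thus $\xi\perp T(X_0)$.
\end{proof}

\section{Entropy close to one}\label{sec:entropy}

We now show that the hypotheses of Theorem~\ref{main} make small cylinders admissible after a short time. As in \cite[Sect.\ 6]{lahiri}, we select an early time slice with controlled mean curvature and estimate its tilt. Its projection to $\R^n$ then has almost constant density. This is the mechanism behind Allard's constancy and integrality theorems \cite{allard}. The constant is below two and close to an integer, so it is at most slightly above one.

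Given $\lambda\in(0,1)$, fix $\kappa\in(0,1/16)$ with $(2-\lambda/2)(1-4\kappa)^{-n}<2$. Write $W_j:=\B(0,1-j\kappa)$.

\begin{lem}\label{slice}
For all $\lambda,\varepsilon\in(0,1)$ and $M\ge1$ there is an $r_1>0$ with the following property.

Let $r\in(0,r_1]$ and let $\mu$ be an integer rectifiable measure on $W_2$ with generalised mean curvature $\Hv$. Suppose
\[
\mu(W_2)\le(2-\lambda/2)\omega_n,\qquad\int|\Hv|^2\dd\mu\le Mr^{-2},\qquad|\tilde x|\le Mr^{2p}\ \text{ on }\spt\mu.
\]

Then $\int_{\B(0,1/2)}K_\sigma(x-y)\dd\mu(x)\le1+\varepsilon$ for all $y\in\R^{n+k}$ and $\sigma\ge r/8$.
\end{lem}

\begin{proof}
Here $C$ may also depend on $\lambda$ and $M$, and $r$ is small. Fix an even function $\eta\in\mathcal C^\infty_{\rm c}(\B^n(0,1))$ with $\eta\ge0$ and $\int\eta=1$. Put $\eta_r:=r^{-n}\eta(\cdot/r)$ and
\[
w(z):=\int\eta_r(\hat x-z)\dd\mu(x)\qquad\text{for }z\in\Omega:=\B^n(0,1-4\kappa).
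\]

\emph{Step 1: $w$ is almost constant.}
Let $T_0:=\R^n\times\{0\}$. In the Hilbert--Schmidt norm, $\dv_T(0,\tilde x)=\tr(TT_0^\perp)=\frac12|T-T_0|^2$. Use \eqref{firstvar} with $Y=\zeta(x)(0,\tilde x)$, where $\zeta\in\mathcal C^\infty_{\rm c}(W_2,[0,1])$ equals $1$ on $W_3$. This gives
\begin{equation}\label{tilt}
\int_{W_3}|T-T_0|^2\dd\mu\le Cr^{2p}\int(1+|\Hv|)\dd\mu\le Cr^{2p-1}.
\end{equation}
Let $\psi\in\mathcal C^1_{\rm c}(\B^n(0,1))$, $z\in\Omega$ and $f(x):=\psi((\hat x-z)/r)$. Then $\spt f\cap\spt\mu$ is compact in $W_3$. For $i\le n$ use \eqref{firstvar} with $Y=fe_i$. Since $T_0e_i=e_i$ and $\Hv\perp T$, we obtain
\[
\int D_if\dd\mu=\int(Df-f\Hv)\cdot(T_0-T)e_i\dd\mu.
\]
The $L^2(\mu)$ norm of $Df-f\Hv$ is at most $C\|\psi\|_{\mathcal C^1}/r$. By \eqref{tilt} and $p=n+3$,
\begin{equation}\label{translate}
r^{-n}\Big|\int(D_i\psi)\Big(\frac{\hat x-z}{r}\Big)\dd\mu(x)\Big|\le C\|\psi\|_{\mathcal C^1}r^{p-n-1/2}\le C\|\psi\|_{\mathcal C^1}r^2.
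\end{equation}
Taking $\psi=\eta$ gives $|Dw|\le Cr$. Since $\int_\Omega w\le\mu(W_2)$, it follows that
\begin{equation}\label{wbound}
w\le(2-\lambda/2)(1-4\kappa)^{-n}+Cr\qquad\text{on }\Omega.
\end{equation}

\emph{Step 2: $w\le1+\varepsilon/2$ on $\Omega$ if $r_1$ is small.}
Suppose this fails for a sequence of measures $\mu^j$ and radii $r^j\to0$. By Step~1 we may assume that the corresponding functions $w^j$ converge uniformly to a constant $m\in(1,2)$. We drop the index from $r$. Averaging over the centre, we find $z^j\in\B^n(0,1/2)$ with
\[
\int_{\{|\hat x-z^j|<r\}}|\Hv|^2\dd\mu^j\le Cr^{n-2}.
\]
Consider the measures $\nu_j(A):=r^{-n}\mu^j((z^j,0)+rA)$ on $\Cy(0,1,1)$. Their mean curvatures are bounded in $L^2$ by the choice of $z^j$. Their masses are at most $r^{-n}\int_{\B^n(z^j,2r)}w^j\le C$. Their supports lie in $\{|\tilde x|\le Mr^{2p-1}\}$.

By Theorem~\ref{compact}, a subsequence converges to $N\Ha^n\mres T_0$ for an integer-valued, locally integrable function $N$ on $\B^n(0,1)$. By \eqref{translate} we have $\int ND_i\psi=0$ for all $\psi$ and $i$, so $N$ is constant. But then
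\[
N=\int\eta N=\lim_{j\to\infty}w^j(z^j)=m\in(1,2),
\]
a contradiction.

\emph{Step 3: the Gaussian integrals.}
Since $\eta$ is even, for all $v\in\R^n$
\[
(K_\sigma*\eta_r)(v)=K_\sigma(v)\int e^{-|z|^2/(4\sigma)}\cosh\Big(\frac{v\cdot z}{2\sigma}\Big)\eta_r(z)\dd z\ge e^{-r^2/(4\sigma)}K_\sigma(v).
\]
Also $K_\sigma(x-y)\le K_\sigma(\hat x-\hat y)$. For $\sigma\ge r/8$, Fubini's theorem and Step~2 give
\[
\int_{\B(0,1/2)}K_\sigma(x-y)\dd\mu(x)\le e^{2r}\int_\Omega K_\sigma(z-\hat y)w(z)\dd z\le e^{2r}(1+\varepsilon/2).
\]
This is at most $1+\varepsilon$ for small $r$.
\end{proof}

Monotonicity carries this bound to later times and to all scales. The radius on which it holds does not depend on $\lambda$.

\begin{prop}\label{entropy}
There is an $r_0\in(0,1/8)$, and for each $\lambda\in(0,1)$ there is a $\gamma_1\in(0,1)$, with the following property.

Let $\gamma\in(0,\gamma_1]$, $r:=\gamma^{1/(2p)}$ and $t_2\in(r,r_0^2]$. Let $(\mu_t)_{t\in[0,t_2]}$ be a Brakke flow in $\B(0,2)$ satisfying \eqref{slab} and \eqref{mass} with $a=0$, $t_1=0$ and $\rho=1$.

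Then $\Ent(\mu_t\mres\B(0,3r_0))\le1+\varepsilon_0$ for all $t\in[r/4,t_2]$.
\end{prop}

\begin{proof}
Choose $r_0\in(0,1/8)$ with $(1+\varepsilon_0)(1-(36+8n)r_0^2)\ge1+\varepsilon_0/2$. Below, $C$ may depend on $\lambda$, and $r$ is small depending on $\lambda$.

Lemma~\ref{mono} with $g=1-|x|^2-2nt$, $V=\B(0,1)$, $\sigma=1$ and $y=0$ shows that $\mu_t(W_1)\le C$ for $t\le r^2$. Take $\zeta\in\mathcal C^\infty_{\rm c}(W_1,[0,1])$ equal to $1$ on $W_2$, and use \eqref{brakke} with $\phi=\zeta^2$. Since $2\zeta D\zeta\cdot\Hv\le\frac12\zeta^2|\Hv|^2+2|D\zeta|^2$, for $s\le r^2$ we get
\[
\mu_s(W_2)+\frac12\int_0^s\!\!\int_{W_2}|\Hv|^2\dd\mu_t\dd t\le(2-\lambda)\omega_n+Cr^2\le(2-\lambda/2)\omega_n.
\]
So there is a good time $s\in(0,r^2)$ with $\int_{W_2}|\Hv|^2\dd\mu_s\le Cr^{-2}$. By Lemma~\ref{height}, $|\tilde x|\le Cr^{2p}$ on $\spt\mu_s\cap W_2$. Hence Lemma~\ref{slice} applies to $\mu_s\mres W_2$ with $\varepsilon=\varepsilon_0/2$.

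Let $t\in[r/4,t_2]$, so that $t-s\ge r/8$. Lemma~\ref{mono} with $g=1-4|x|^2-8nt$ and $V=\B(0,1/2)$ gives, for all $\sigma>0$ and all $y$,
\begin{align*}
\big(1-(36+8n)r_0^2\big)\int_{\B(0,3r_0)}K_\sigma(x-y)\dd\mu_t
&\le\int_{\B(0,1/2)}K_{\sigma+t-s}(x-y)\dd\mu_s\\
&\le1+\varepsilon_0/2.
\end{align*}
The choice of $r_0$ finishes the proof.
\end{proof}

\section{Smooth graphs}\label{sec:smooth}

Here we show that a flow which is contained in a continuous graph, and has H\"older continuous tangent planes, is a smooth graph. The flow is allowed to have holes at the outset. We first place it inside a $\mathcal C^2$ graph, where the usual proof of the constancy theorem excludes holes.

\begin{prop}\label{smooth}
Let $(\mu_t)_{t\in[t_1,t_2]}$ be a Brakke flow in $U$ and let $s\in(t_1,t_2)$. Let $\Omega\subset\R^n$ be an open ball with $Z:=\Omega\times\B^k(0,1)\subset\subset U$. On $[s,t_2]\times\overline\Omega$ let $u_0$ be a continuous map to $\R^k$ and $P$ a H\"older continuous map to $\R^{k\times n}$. Suppose
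\begin{align}
&\tilde x=u_0(t,\hat x)\ \text{ and }\ |\tilde x|\le1/2&&\text{on }\Sigma\cap([s,t_2]\times\overline Z),\label{s1}\\
&T(t,x)=\graph P(t,\hat x)\ \text{ and }\ \theta(t,x)=1&&\text{on }G\cap([s,t_2]\times Z),\label{s2}\\
&\mu_t(Z)>0&&\text{for }t\in(s,t_2).\label{s3}
\end{align}

Then there is a smooth $u:(s,t_2)\times\Omega\to\R^k$ with $Du=P$ and
\begin{equation}\label{isgraph}
\mu_t\mres Z=\Ha^n\mres\graph u(t,\cdot)\qquad\text{for all }t\in(s,t_2).
\end{equation}
The maps $F_t(\hat x)=(\hat x,u(t,\hat x))$ solve \eqref{mcf}.
\end{prop}

\begin{proof}
Let $(a^{ij})$ be the inverse of the matrix $(\delta_{ij}+Pe_i\cdot Pe_j)$. Applying Theorem~\ref{schauder} to each component, we solve
\begin{equation}\label{linear}
\partial_tu=a^{ij}D_iD_ju\qquad\text{in }(s,t_2)\times\Omega
\end{equation}
with $u=u_0$ on the parabolic boundary.

\emph{Step 1: the flow lies on the graph of $u$.}
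For a function $\psi$ of $\hat x$ alone and $T=\graph P$ we have $\tr_TD^2\psi=a^{ij}D_iD_j\psi$. Fix $\delta>0$ and a unit vector $v\in\R^k$, and put
\[
g(t,x):=v\cdot(\tilde x-u(t,\hat x))-\delta.
\]
By \eqref{s2} and \eqref{linear}, $Lg=0$ on $G\cap((s,t_2)\times Z)$. By \eqref{s1}, $g=v\cdot(u_0-u)-\delta$ on $\Sigma\cap([s,t_2]\times\overline Z)$. So $g$ is negative at the points of this set with $x\in\partial Z$, and at those with $t$ close to $s$. Lemma~\ref{mean}, started at a time close to $s$, gives $g\le0$ on $\Sigma\cap((s,t_2)\times Z)$. As $v$ and $\delta$ are arbitrary, $\tilde x=u(t,\hat x)$ on this set.

\emph{Step 2: there are no holes at good times.}
Let $t\in(s,t_2)$ be good. By Step~1 and \eqref{s2}, $\mu_t\mres Z=\Ha^n\mres F_t(E)$ for a measurable set $E\subset\Omega$. The approximate tangent planes agree almost everywhere with those of the $\mathcal C^2$ graph $F_t(\Omega)$. Let $J$ be the area element of $F_t$. For $\psi\in\mathcal C^1_{\rm c}(\Omega)$ consider the $\mathcal C^1$ field
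\[
Y(x):=(\psi J^{-1}D_iF_t)(\hat x).
\]
It may be used in \eqref{firstvar} on $Z$, because $|\tilde x|\le1/2$ on the support. It is tangent to the graph, so $\Hv\cdot Y=0$ almost everywhere, and its tangential divergence is $J^{-1}D_i\psi$. Hence $\int_ED_i\psi\dd\hat x=0$ for all $\psi$ and $i$. Thus $E$ is null or has full measure in $\Omega$, and \eqref{s3} excludes the first case.

This proves \eqref{isgraph} at good times. It also shows that $Du=P$ almost everywhere and that $|u|\le1/2$ at good times. By continuity both hold everywhere.

\emph{Step 3: smoothness.}
Since $Du=P$, the matrix $(a^{ij})$ is the inverse of the induced metric. So \eqref{linear} gives $(\partial_tF_t)^\perp=(a^{ij}D_iD_jF_t)^\perp=\Hv$, which is \eqref{mcf}. The coefficients are smooth functions of $Du$. By Theorem~\ref{schauder} and induction, all spatial derivatives of $u$ are locally H\"older continuous. The equation then supplies all time derivatives.

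\emph{Step 4: the remaining times.}
Let $0\le\phi\in\mathcal C^2_{\rm c}(Z)$. At good times $\int D\phi\cdot\Hv\dd\mu_t=-\int\tr_TD^2\phi\dd\mu_t$, and by Step~2 this is bounded locally uniformly in $t\in(s,t_2)$. By \eqref{brakke}, on each compact subinterval the function $\mu_t(\phi)-\Lambda t$ is non-increasing for some $\Lambda$. At good times $\mu_t(\phi)$ equals the integral of $\phi$ over $\graph u(t,\cdot)$, which is continuous in $t$. Approaching any $t$ by good times from both sides proves \eqref{isgraph}.
\end{proof}

\section{Local regularity}\label{sec:proof}

It remains to verify the hypotheses of Proposition~\ref{smooth}. We apply Proposition~\ref{normal} twice. The first application locates the tangent plane at a point, and the second compares it with the tangent planes nearby.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $a=0$, $t_1=0$ and $\rho=1$. We may also assume $\gamma>0$. Indeed, if $\gamma=0$ the hypotheses hold for all small positive $\gamma$, and the resulting functions agree on their common domains.

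Take $r_0$ and $\gamma_1$ from Proposition~\ref{entropy} and put $\gamma_0:=\min\{\gamma_1,r_0\}$. Let $\alpha_0\le\min\{1/(2p),r_0^2/(4n)\}$. We shall decrease $\alpha_0$ finitely many times, depending only on $n$ and $k$. Put $s:=\gamma^{\alpha_0}\ge\gamma^{1/(2p)}$. For $t\in[s/4,t_2]$ we have $\gamma\le(4t)^p$, so Proposition~\ref{entropy} and Lemma~\ref{height} give
\begin{gather}
\Ent(\mu_t\mres\B(0,3r_0))\le1+\varepsilon_0,\label{p1}\\
|\tilde x|\le Ct^p\qquad\text{if }(t,x)\in\Sigma\text{ and }|x|\le3/2.\label{p2}
\end{gather}
Let $G':=G\cap((s/2,t_2]\times\B(0,2r_0))$.

\emph{Step 1: tangent planes.}
Let $X_0\in G'$ and $r:=\sqrt{t_0/2}\le\sqrt{\alpha_0}$. By \eqref{p1}, $\Q(X_0,r)$ is admissible. By \eqref{p2}, Proposition~\ref{normal} applies to each component of $\tilde x$ with $\delta=Cr^{2p}$. The resulting normal vectors are the rows of a $k\times(n+k)$ matrix $(\hat\Xi,\tilde\Xi)$ which differs from $(0,\mathrm{Id})$ by at most $Cr^{2p-1}$.

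For small $\alpha_0$ the matrix $\tilde\Xi$ has an inverse of norm at most $C$. Put $P(X_0):=-\tilde\Xi^{-1}\hat\Xi$. The kernel of $(\hat\Xi,\tilde\Xi)$ is $\graph P(X_0)$ and contains $T(X_0)$, so the two planes coincide. Multiplying the estimate of Proposition~\ref{normal} by $\tilde\Xi^{-1}$ and decreasing $\alpha_0$, we obtain
\begin{gather}
|P(X_0)|\le Cr^{2p-1}\le r^2=t_0/2,\label{p3}\\
|\tilde x-\tilde x_0-P(X_0)(\hat x-\hat x_0)|\le d(X,X_0)^{3/2}\qquad\text{for }X\in\Sigma\cap\Q(X_0,r).\label{p4}
\end{gather}

\emph{Step 2: H\"older continuity.}
Let $X=(t,x)\in G'$ be another point with $t\le t_0$, and put $d:=d(X,X_0)$. We claim
\begin{equation}\label{p5}
|\tilde x-\tilde x_0|\le d/2,\qquad|P(X)-P(X_0)|\le Cd^{1/2}.
\end{equation}
If $d>r/2$, this follows from \eqref{p2} and \eqref{p3} for small $\alpha_0$.

If $d\le r/2$, the first inequality follows from \eqref{p3} and \eqref{p4}. For the second, let $\ell$ be the $j$-th component of $y\mapsto\tilde y-\tilde x_0-P(X_0)(\hat y-\hat x_0)$. The cylinder $\Q(X,d)\subset\Q(X_0,2d)$ is admissible, and by \eqref{p4} we have $|\ell|\le(2d)^{3/2}$ on $\Sigma\cap\Q(X,d)$. Proposition~\ref{normal} gives $\xi\perp T(X)$ with $|\xi-D\ell|\le Cd^{1/2}$. For a unit vector $v\in\R^n$ we have $(v,P(X)v)\in T(X)$, and so
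\[
\big|\big(P(X)v-P(X_0)v\big)_j\big|=\big|(D\ell-\xi)\cdot(v,P(X)v)\big|\le Cd^{1/2}.
\]
This proves \eqref{p5}.

The first inequality in \eqref{p5} implies $d\le2\max\{|\hat x-\hat x_0|,|t-t_0|^{1/2}\}$. Hence, on $G'$, both $\tilde x$ and $P$ are H\"older continuous functions of $(t,\hat x)$. Extend them componentwise \cite{mcshane} to H\"older continuous maps $u_0$ and $P$ on $\R\times\R^n$.

\emph{Step 3: conclusion.}
Let $\Omega:=\B^n(0,r_0)$ and $Z:=\Cy(0,r_0,1)$. For small $\alpha_0$, \eqref{p2} shows that every point of $\Sigma\cap([s,t_2]\times\overline Z)$ satisfies $|\tilde x|\le r_0$, and hence $|x|<2r_0$. By Corollary~\ref{sphere} it is a limit of points of $G'$. This gives \eqref{s1}. By \eqref{density} and \eqref{p1} we have $\theta<2$ on $G'$, which together with Step~1 gives \eqref{s2}. Since $(t_2,0)\in\Sigma$ and $2nt_2<r_0^2$, Corollary~\ref{sphere} gives \eqref{s3}.

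Proposition~\ref{smooth} now represents $\mu_t\mres Z$ as the graph of a smooth solution $u$ for all $t\in(s,t_2)=I$. Almost every $(t,\hat x)\in I\times\Omega$ is the projection of a point of $G'$. So \eqref{p3} and continuity give $|Du(t,\cdot)|\le t\le\alpha_0^{-1}t$. Restricting $u$ to $I\times\B^n(0,\gamma_0)$ proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{allard}
W.~K. Allard, On the first variation of a varifold, \emph{Ann. of Math.} 95 (1972), 417--491.

\bibitem{brakke}
K.~A. Brakke, \emph{The motion of a surface by its mean curvature}, Mathematical Notes 20, Princeton University Press, 1978.

\bibitem{cm}
T.~H. Colding and W.~P. Minicozzi II, Generic mean curvature flow I; generic singularities, \emph{Ann. of Math.} 175 (2012), 755--833.

\bibitem{dgs}
G.~De Philippis, C.~Gasparetto and F.~Schulze, A short proof of Allard's and Brakke's regularity theorems, \emph{Int. Math. Res. Not.} 2024, no.~9, 7594--7613.

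\bibitem{ecker}
K.~Ecker, \emph{Regularity theory for mean curvature flow}, Birkh\"auser, 2004.

\bibitem{eh}
K.~Ecker and G.~Huisken, Mean curvature evolution of entire graphs, \emph{Ann. of Math.} 130 (1989), 453--471.

\bibitem{friedman}
A.~Friedman, \emph{Partial differential equations of parabolic type}, Prentice-Hall, 1964.

\bibitem{gasparetto}
C.~Gasparetto, Epsilon-regularity for the Brakke flow with boundary, arXiv:2206.08830.

\bibitem{huisken}
G.~Huisken, Asymptotic behavior for singularities of the mean curvature flow, \emph{J. Differential Geom.} 31 (1990), 285--299.

\bibitem{ilmanen}
T.~Ilmanen, Singularities of mean curvature flow of surfaces, preprint, 1995; arXiv:2601.21133.

\bibitem{kt}
K.~Kasai and Y.~Tonegawa, A general regularity theory for weak mean curvature flow, \emph{Calc. Var. Partial Differential Equations} 50 (2014), 1--68.

\bibitem{lahiri}
A.~Lahiri, A new version of Brakke's local regularity theorem, arXiv:1601.06710.

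\bibitem{mcshane}
E.~J. McShane, Extension of range of functions, \emph{Bull. Amer. Math. Soc.} 40 (1934), 837--842.

\bibitem{mtt}
R.~Mori, E.~Tomimatsu and Y.~Tonegawa, Brakke's formulation of velocity and the second order regularity property, arXiv:2109.06380.

\bibitem{motegi}
K.~Motegi, $L^2$ normal velocity implies strong solution for graphical Brakke flows, arXiv:2510.11377.

\bibitem{savin}
O.~Savin, Small perturbation solutions for elliptic equations, \emph{Comm. Partial Differential Equations} 32 (2007), 557--578.

\bibitem{simon}
L.~Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. 3, Australian National University, 1983.

\bibitem{st}
S.~Stuvard and Y.~Tonegawa, End-time regularity theorem for Brakke flows, arXiv:2212.07727.

\bibitem{tonegawa}
Y.~Tonegawa, A second derivative H\"older estimate for weak mean curvature flow, \emph{Adv. Calc. Var.} 7 (2014), 91--138.

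\bibitem{white}
B.~White, A local regularity theorem for mean curvature flow, \emph{Ann. of Math.} 161 (2005), 1487--1519.

\end{thebibliography}

\end{document}
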